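# Commutators of the Cauchy–Szegő projection on $C^2$ domains: a short proof, and a correction to the weighted bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Duong, Lanzani, Li and Wick that relates weighted boundedness and compactness of the commutator $[b,S_\omega]$ to BMO and VMO, on strongly pseudoconvex domains of class $C^2$. We also remove the extra hypothesis from both of its converse statements. One assertion of that theorem, polynomial growth of the norm in the $A_p$ characteristic, is false as stated. We disprove it on the unit ball of $\mathbb C^2$ and show that no other universal rate can replace it.

## 1. Results

Let $D\subset\mathbb C^n$, $n\ge2$, be a bounded strongly pseudoconvex domain of class $C^2$, with boundary $X$ and surface measure $\sigma$. Let $\omega=\Lambda\sigma$, with $\Lambda$ positive and continuous. Let $S=S_\omega$ be the orthogonal projection of $L^2(\omega)$ onto the holomorphic Hardy space $H^2$.

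The classes $A_p$, BMO and VMO refer to the nonisotropic balls of $X$, and $\|b\|_*$ is the BMO seminorm. Put $\kappa=\max\{1,1/(p-1)\}$. For $b\in L^2$ and bounded $f$, let $[b,S]f=bSf-S(bf)$. The commutator is called bounded, or compact, if its restriction to Lipschitz functions has such an extension.

### Previous results

Commutator theorems of this kind go back to Coifman–Rochberg–Weiss [CRW] and, for smooth domains, to Krantz–Li [KL]. On $C^2$ domains, Lanzani and Stein [LS1] constructed Cauchy transforms $\mathcal C_\epsilon$ and proved that $S$ is bounded on unweighted $L^p$. The commutators of $\mathcal C_\epsilon$ were treated in [DLLWW], and weighted estimates for $S$ in [WW] and [D2].

The strongest statement I know for $[b,S]$ is [D1, Theorem 1.1], and I know no simpler proof than the one given there. It asserts the following, for $b\in L^2$, $1<p<\infty$ and $w\in A_p$.

- If $b\in\mathrm{BMO}$, then $[b,S]$ is bounded on $L^p(w)$. If $b\in\mathrm{VMO}$, it is compact.
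- The converses hold, provided that $[b,\mathcal C_\epsilon](I-S)$ is also bounded, respectively compact.
- The norm satisfies
$$\|[b,S]\|_{L^p(w)}\le C(p,D,\omega)\,[w]_{A_p}^{4\kappa}\,\|b\|_{\mathrm{BMO}}.\tag{1}$$

### What is proved here

**Theorem A.** *Let $b\in L^2$, $1<p<\infty$ and $w\in A_p$.*

1. *$[b,S]$ is bounded on $L^p(w)$ if and only if $b\in\mathrm{BMO}$. Moreover*
$$C^{-1}\|b\|_*\le\|[b,S]\|_{L^p(w)}\le C\|b\|_*,$$
*where $C$ depends only on $p$, $D$, $\omega$ and an upper bound for $[w]_{A_p}$.*
2. *$[b,S]$ is compact on $L^p(w)$ if and only if $b\in\mathrm{VMO}$.*

No hypothesis on $[b,\mathcal C_\epsilon](I-S)$ is needed. Constants commute with $S$, so the lower bound, here and in [D1], can only concern the seminorm.

The same argument gives the second theorem of [D1]. For $w\in A_2$, let $P_w$ be the orthogonal projection of $L^2(w)$ onto the weighted Hardy space $H^2(w)$.

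**Theorem B.** *Let $w\in A_2$ and $b\in L^2(w)$. Then $[b,P_w]$ is bounded on $L^2(w)$ if and only if $b\in\mathrm{BMO}$, and compact if and only if $b\in\mathrm{VMO}$.*

Theorem A contains all of [D1, Theorem 1.1] except the rate in (1). **I do not prove (1) in general, because it is false.**

**Theorem C.** *Let $D$ be the unit ball of $\mathbb C^2$, let $1<p<\infty$, and let $\Phi:[1,\infty)\to(0,\infty)$ be any function. There is a positive continuous $\Lambda$ such that*
$$\sup_{w\in A_p}\ \sup_{\|b\|_\infty\le1}\ \frac{\|[b,S_{\Lambda\sigma}]\|_{L^p(w)}}{\Phi([w]_{A_p})}=\infty .$$

Thus no universal rate can be added to Theorem A. Since $\|[b,S]\|\le2\|b\|_\infty\|S\|$, the cubic bound of [D2, Theorem 1.1] also fails for general continuous $\Lambda$. Section 7 locates the gap in [D1] and proves (1) under an extra hypothesis.

### What is simpler

The proof of Theorem A rests on two observations.

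- One algebraic identity, applied to a cutoff function, turns the unweighted bounds for $S$ into weighted bounds. The same identity gives compactness.
- If $[b,S]$ is bounded, then $b$ is locally close to both a holomorphic and an antiholomorphic function. By M. Riesz's theorem on small discs, it is then close to a constant.

We use a single Cauchy transform. We need no truncated transforms, weighted cancellation estimates, operator inversions, extrapolation theorems or kernel lower bounds. No result of [D1], [D2] or [DLLWW] is used.

## 2. Quoted facts

### Geometry

Let $\rho$ be a strictly plurisubharmonic $C^2$ defining function for $D$. For $\zeta\in X$ put
$$L_\zeta(z)=\sum_j\rho_{z_j}(\zeta)(\zeta_j-z_j)-\tfrac12\sum_{j,k}\rho_{z_jz_k}(\zeta)(\zeta_j-z_j)(\zeta_k-z_k).$$
With $\mathcal H_\zeta$ the complex Hessian, Taylor's formula gives, uniformly in $\zeta$,
$$\rho(z)=-2\operatorname{Re}L_\zeta(z)+\mathcal H_\zeta(z-\zeta)+o(|z-\zeta|^2).\tag{2}$$

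The nonisotropic distance on $X$ satisfies
$$d(x,y)^2\approx|\langle\partial\rho(x),x-y\rangle|+|x-y|^2,$$
and $d(x,y)^2\approx|L_x(y)|$ for nearby points [LS1, §2]. Since $\partial\rho$ is Lipschitz, the displayed formula gives $d(x_0,x_m)\lesssim\sum_j d(x_j,x_{j+1})$ uniformly over all chains. After symmetrizing and taking the infimum over chains, we may assume that $d$ is a metric.

Our base measure is the Leray–Levi measure $\lambda$, a positive continuous multiple of $\sigma$. Write $|E|=\lambda(E)$ and $\omega=\varphi\lambda$. Then $|B(x,r)|\approx r^{2n}$ for $r\le\operatorname{diam}X$. For a ball $B$, let $b_B$ be the mean of $b$ on $B$, and put
$$\langle f\rangle_{s,B}=\Big(\frac1{|B|}\int_B|f|^s\,d\lambda\Big)^{1/s},\qquad \operatorname{osc}(b,B)=\langle b-b_B\rangle_{1,B},$$
$$m_{s,B}(f)=\sup_{t\ge1}\langle f\rangle_{s,tB},\qquad M_sf(x)=\sup_{B\ni x}\langle f\rangle_{s,B}.$$

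### The unweighted theory of Lanzani and Stein

The following hold for $1<q<\infty$. This theory is also the starting point of [D1].

**(I)** The space $\mathcal O(\overline D)$ of functions holomorphic near $\overline D$ is dense in the closed subspace $H^q\subset L^q$. Also $H^2\cap L^q\subset H^q$. See [LS2, Theorem 10 and Corollary 2].

**(II)** There is an operator $\mathcal C$ that projects every $L^q$ boundedly onto $H^q$. For Lipschitz $f$,
$$\mathcal Cf(x)=f(x)+\int K(x,y)\,(f(y)-f(x))\,d\lambda(y).$$
Here $K=K_0+K_1$, with $|K_0|\lesssim d^{-2n}$ and $|K_1|\lesssim d^{1-2n}$. When $d(x,x')/d(x,y)$ is small,
$$|K_0(x,y)-K_0(x',y)|+|K_0(y,x)-K_0(y,x')|\lesssim d(x,x')\,d(x,y)^{-2n-1}.$$
See [LS1, §§3–4] and [LS2, §3].

**(III)** $S$ is bounded on $L^q$ [LS1].

Let $\mathcal C^*$ be the adjoint of $\mathcal C$ in $L^2(\lambda)$. By (II), density and duality, each $T\in\{\mathcal C,\mathcal C^*\}$ is given, off the support of its argument, by a kernel with the bounds above. For Lipschitz $\phi$, the commutator $[\phi,T]$ is an integral operator with kernel
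$$O\big(|\phi(x)-\phi(y)|\,d(x,y)^{-2n}\big).\tag{3}$$

### Standard real-variable facts

**(IV)** Let $w\in A_p$. There are $s\in(1,p)$ and $\theta\in(0,1)$ such that $M_s$ is bounded on $L^p(w)$ and, for $E\subset B$,
$$\langle f\rangle_{s,B}\lesssim w(B)^{-1/p}\|f\|_{L^p(w)},\qquad \Big(\frac{|E|}{|B|}\Big)^p\lesssim\frac{w(E)}{w(B)}\lesssim\Big(\frac{|E|}{|B|}\Big)^\theta .$$
Also $L^q\subset L^p(w)\subset L^s$ for large $q$. The exponents and the constants in these estimates depend on $w$ only through an upper bound for $[w]_{A_p}$.

**(V)** If $b$ is real and $\|b\|_*\le c[w]_{A_p}^{-\kappa}$, then $[we^b]_{A_p}\le C[w]_{A_p}$, where $c,C$ depend only on $p$ and $X$.

Both facts are the usual consequences of the reverse Hölder and John–Nirenberg inequalities; see [HPR] and [CPP]. We also use the density of Lipschitz functions in VMO.

## 3. Weighted boundedness of $S$

Let $P$ be an orthogonal projection on an $L^2$ space. Let $R$ be a bounded projection with the same range, and $R^\dagger$ its adjoint. For bounded $b$,
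$$[b,P]=(I-P)[b,R]P+P[b,R^\dagger](I-P).\tag{4}$$
Indeed, $RP=P$ and $PR=R$, so $PR^\dagger=P$ and $R^\dagger P=R^\dagger$. The two terms on the right are therefore $(I-P)bP$ and $-Pb(I-P)$, whose sum is $[b,P]$.

The idea of comparing $S$ with a Cauchy transform is due to Kerzman and Stein [KS]. In $L^2(\omega)$ we have $\mathcal C^\dagger=\varphi^{-1}\mathcal C^*\varphi$, so (4) reads
$$[b,S]=(I-S)[b,\mathcal C]S+S\varphi^{-1}[b,\mathcal C^*]\varphi(I-S).\tag{5}$$

The next lemma takes the place of pointwise estimates for the Szegő kernel. Put $A=4^{2n}$.

**Lemma 1.** *Let $1<s<q<\infty$. If $f\in L^\infty$ vanishes on $AB$, then*
$$\langle Sf\rangle_{q,B}\lesssim m_{s,B}(Sf)+m_{s,B}(f).$$

*Proof.* We may assume $AB\ne X$. Let $r$ be the radius of $B$. Choose $\phi$ with $1_B\le\phi\le1_{2B}$ and Lipschitz constant at most $1/r$.

Suppose first that $1/s-1/q<1/(2n)$. We claim that for $T\in\{\mathcal C,\mathcal C^*\}$ and $u\in L^q$,
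$$|B|^{-1/q}\|[\phi,T]u\|_q\lesssim\langle u\rangle_{s,4B}+m_{1,B}(u)+\langle Tu\rangle_{1,2B}.\tag{6}$$
Write $u=u_1+u_2$, where $u_1=u1_{4B}$.

Define $t$ by $1-1/t=1/s-1/q$, so that $1<t<2n/(2n-1)$. The kernel (3) is $O(\min(1,d/r)\,d^{-2n})$. Its $L^t$ norm in either variable is thus $O(|B|^{1/t-1})$. Young's inequality gives
$$\|[\phi,T]u_1\|_q\lesssim|B|^{1/q}\langle u\rangle_{s,4B}.$$

Next, $[\phi,T]u_2=\phi\,Tu_2$. For $x,x'\in2B$, summing the kernel bounds over dyadic annuli gives $|Tu_2(x)-Tu_2(x')|\lesssim m_{1,B}(u)$. Since $T$ is bounded on $L^s$,
$$\langle Tu_2\rangle_{1,2B}\lesssim\langle Tu\rangle_{1,2B}+\langle u\rangle_{s,4B}.$$
These two estimates bound $|Tu_2|$ pointwise on $2B$, and (6) follows.

Now put $F=Sf$ and $G=\varphi(f-F)$. Then $\mathcal CF=F$. Also $\mathcal C^*G=0$, because $G$ is orthogonal to $H^2$ in $L^2(\lambda)$. If $f$ vanishes on $4B$, then (5) with $b=\phi$ gives
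$$\phi F=(I-S)[\phi,\mathcal C]F+S\varphi^{-1}[\phi,\mathcal C^*]G .$$
By (III) and (6),
$$\langle F\rangle_{q,B}\lesssim\langle F\rangle_{s,4B}+m_{1,B}(F)+m_{1,B}(f).$$

For general $s<q$, divide $[1/q,1/s]$ into $2n$ equal steps. Apply the last inequality successively on $B,4B,\dots,4^{2n-1}B$. ∎

**Proposition 2.** *For $1<p<\infty$ and $\tau\ge1$,*
$$N(\tau):=\sup\{\|S\|_{L^p(w)}:[w]_{A_p}\le\tau\}<\infty .$$

*Proof.* We use the good-$\lambda$ method of Caffarelli–Peral, Shen and Auscher–Martell; see [AM]. Take $s,\theta$ from (IV), and fix $q>p/\theta$. Let $f\in L^\infty$ and $F=Sf$. For $t>0$, large $\beta$ and small $\gamma$, put
$$U=\{M_sF>t\},\qquad E=\{M_sF>\beta t,\ M_sf\le\gamma t\}.$$
We claim that, with a constant independent of $t,\beta,\gamma$,
$$w(E)\lesssim(\gamma^s+\beta^{-q})^\theta\,w(U).\tag{7}$$

Assume $E\neq\emptyset$. Then $\langle f\rangle_{s,X}\le\gamma t$. By (III) and the weak type of $M_s$, we get $|U|\lesssim\gamma^s|X|$. So $U\ne X$ when $\gamma$ is small. Vitali's lemma gives disjoint balls
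$$B_j=B(x_j,\operatorname{dist}(x_j,X\setminus U))\subset U$$
such that the balls $5B_j$ cover $U$.

Fix $j$ with $E\cap5B_j\neq\emptyset$, and put $B=10B_j$. This ball meets both $X\setminus U$ and $E$, so
$$m_{s,B}(F)\le t,\qquad m_{s,B}(f)\le\gamma t .$$
If a ball $B'$ meets $5B_j$ and is not contained in $B$, then $4B'$ meets $X\setminus U$, so $\langle F\rangle_{s,B'}\lesssim t$. For large $\beta$ it follows that $M_s(1_BF)>\beta t$ on $E\cap5B_j$.

Write $f=f_1+f_2$, where $f_1=f1_{AB}$. By (III), $\|Sf_1\|_s\lesssim\gamma t|B|^{1/s}$. Hence $m_{s,B}(Sf_2)\lesssim t$, and Lemma 1 gives $\langle Sf_2\rangle_{q,B}\lesssim t$. Since $M_s$ is of weak types $(s,s)$ and $(q,q)$,
$$|E\cap5B_j|\lesssim(\beta t)^{-s}\|Sf_1\|_s^s+(\beta t)^{-q}\|1_BSf_2\|_q^q\lesssim(\gamma^s+\beta^{-q})|B|.$$
Apply (IV) and sum over $j$ to obtain (7).

Integrating (7) against $t^{p-1}dt$ gives
$$\|M_sF\|_{L^p(w)}^p\le C\beta^p(\gamma^s+\beta^{-q})^\theta\|M_sF\|_{L^p(w)}^p+(\beta/\gamma)^p\|M_sf\|_{L^p(w)}^p .$$
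The left side is finite, since $F$ lies in $L^r$ for every $r<\infty$. As $q\theta>p$, we can choose $\beta$ and then $\gamma$ so that the first coefficient is at most $1/2$. Absorb that term and use the boundedness of $M_s$ on $L^p(w)$. ∎

## 4. Theorem A: sufficiency

**Boundedness.** We use the conjugation argument of [CRW], in the form of [CPP]. Let $b$ be real and bounded, with $\|b\|_*=1$. The operator function $z\mapsto e^{zb}Se^{-zb}$ is entire, and its derivative at $0$ is $[b,S]$. Its norm on $L^p(w)$ equals the norm of $S$ on $L^p(we^{p(\operatorname{Re}z)b})$. Cauchy's estimate on the circle $|z|=cp^{-1}[w]_{A_p}^{-\kappa}$, together with (V), gives
$$\|[b,S]\|_{L^p(w)}\le C\,[w]_{A_p}^{\kappa}\,N(C[w]_{A_p})\,\|b\|_*,\tag{8}$$
with $C$ independent of $w$.

For general $b\in\mathrm{BMO}$, truncate the real and imaginary parts. The truncations have seminorms $O(\|b\|_*)$ and converge to $b$ in every $L^q$, $q<\infty$. So (8), applied to a bounded function, passes to the limit.

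**Compactness.** By (8) and density, we may assume that $b$ is Lipschitz. By (3), the operators $[b,\mathcal C]$ and $[b,\mathcal C^*]$ have kernels $O(d^{1-2n})$. The part of such an operator with $d<\eta$ is dominated by $C\eta M_1$. The rest has a bounded kernel, so it is compact from $L^s$ to $L^q$ for all $1<s,q<\infty$, and hence on $L^p(w)$. Both commutators are therefore compact on $L^p(w)$. By (5) and Proposition 2, so is $[b,S]$. ∎

## 5. Theorem A: necessity

We compare both $b$ and $\bar b$ with holomorphic functions, as is customary for Hankel operators on Bergman spaces [LL]. Throughout this section $B=B(\zeta,r)$, with $r$ smaller than a fixed $r_0$. Constants are independent of $\zeta$ and $r$.

### A test function

This is the usual construction of a peak function. By (2), there are $c,\mu>0$ such that
$$2\operatorname{Re}L_\zeta(z)\ge-\rho(z)+c|z-\zeta|^2\qquad(|z-\zeta|\le\mu).$$
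Let $\chi$ be a smooth cutoff, equal to $1$ for $|z-\zeta|\le\mu/2$ and supported in $|z-\zeta|<\mu$. Put $h=(1+L_\zeta/r^2)^{-n-1}$. Fix a bounded pseudoconvex neighbourhood $D'$ of $\overline D$ on which $\rho<c\mu^2/8$.

On $D'$, the form $h\,\bar\partial\chi$ is smooth, $\bar\partial$-closed and $O(r^{2n+2})$. Hörmander's theorem [H] gives $v$ with $\bar\partial v=h\,\bar\partial\chi$ and $\|v\|_{L^2(D')}\lesssim r^{2n+2}$. By the interior estimate for $\bar\partial$, we have $|v|\lesssim r^{2n+2}$ on $\overline D$. Thus
$$k=k_B:=\chi h-v\in\mathcal O(\overline D),\qquad |k(x)|\lesssim\big(1+d(\zeta,x)/r\big)^{-2n-2}\quad(x\in X).$$

For $w\in A_p$, (IV) gives $w(2^jB)\lesssim2^{2npj}w(B)$ and $w(B)^{1/p}\gtrsim r^{2n}w(X)^{1/p}$. Consequently,
$$\frac{k_B}{w(B)^{1/p}}\ \text{ is bounded in $L^p(w)$ and tends weakly to $0$ as $r\to0$.}\tag{9}$$
For the bound, sum over dyadic annuli. For the weak convergence, note that for fixed $\eta>0$ the function is $O(r^2)$ outside $B(\zeta,\eta)$. The centre $\zeta$ may vary with $r$.

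### A local form of M. Riesz's theorem

**Lemma 3.** *There are constants $0<c_0<1<C_0$ such that, for $1<s<\infty$, $b\in L^1$ and $F,G\in H^s$,*
$$\operatorname{osc}(b,c_0B)\lesssim\langle bk-F\rangle_{s,C_0B}+\langle\bar bk-G\rangle_{s,C_0B}.$$

*Proof.* By (I), we may assume $F,G\in\mathcal O(\overline D)$.

*Rescaling.* We use the standard nonisotropic scaling. Choose a linear map $\ell:\mathbb C^n\to\mathbb C^{n-1}$ that vanishes on the complex normal at $\zeta$ and satisfies $|\ell|^2=\mathcal H_\zeta$ on the complex tangent space. Near $\zeta$, use the holomorphic coordinates
$$u=(u',u_n)=\big(\ell(z-\zeta)/r,\ L_\zeta(z)/r^2\big).$$
By (2) and the uniform continuity of the second derivatives of $\rho$,
$$r^{-2}\rho\longrightarrow|u'|^2-2\operatorname{Re}u_n\quad\text{in }C^2(\{|u|\le5\})$$
as $r\to0$, uniformly in $\zeta$. In this region $X$ is a Lipschitz graph over $(u',\operatorname{Im}u_n)$. Its surface measure in the $u$ coordinates is comparable to $r^{-2n}\lambda$.

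*Discs.* Let $a=(1,0,\dots,0,1)$; here we use $n\ge2$. Consider the complex lines through $a$ given by
$$u=\Psi(t,\xi)=(1-t)a+t\,(0,\xi),\qquad |t|<2,\quad \xi\in\mathbb C^{n-1},\quad|\xi|<\eta .$$
On the line $\xi=0$, the limiting defining function equals $|t|^2-1$. Fix $\eta$ and $r_0$ small. Then each line cuts out of $D$ a planar domain $\Delta_\xi\subset\{|t|<2\}$ whose boundary is $C^2$-close to the unit circle. In particular, harmonic measure for $\Delta_\xi$ at $t=0$ is uniformly comparable to arc length.

Let $\Sigma\subset X$ be the union of the boundary curves. The map $\Psi$ is biholomorphic for $t\ne0$, and $\Psi(1,0)=0$. So $\Sigma$ contains all points of $X$ in a fixed neighbourhood of $u=0$. Hence
$$c_0B\subset\Sigma\subset C_0B$$
for suitable constants. In the coordinates $(t,\xi)$, the set $\Sigma$ is a uniformly Lipschitz graph $|t|=R(\arg t,\xi)$, with $R$ close to $1$. Therefore $|dt|\,dV(\xi)\approx r^{-2n}d\lambda$ on $\Sigma$.

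*The estimate.* On the closed discs we have $\operatorname{Re}u_n\ge0$ and $k=(1+u_n)^{-n-1}+O(r^{2n+2})$, so $|k|\approx1$. Thus $f=F/k$ and $g=G/k$ are holomorphic near them.

Transfer $f$ and $g$ to the unit disc by a Riemann map of $\Delta_\xi$ fixing $0$. Then $f-f(a)$ is the part of $f-\bar g$ with strictly positive frequencies. M. Riesz's theorem gives
$$\int_{\partial\Delta_\xi}|f-f(a)|^s\,|dt|\lesssim\int_{\partial\Delta_\xi}|f-\bar g|^s\,|dt| .$$
The constant $f(a)$ is the same for every disc. Integrate in $\xi$ and use $|f-\bar g|\le|b-f|+|\bar b-g|$ to obtain
$$\int_\Sigma|b-f(a)|^s\,d\lambda\lesssim\int_\Sigma\big(|b-f|^s+|\bar b-g|^s\big)\,d\lambda .$$
Since $|k|\approx1$ on $\Sigma$, the lemma follows. ∎

### Conclusion

Suppose that $[b,S]$ has a bounded extension $T$ to $L^p(w)$. Put $w'=w^{1-p'}\in A_{p'}$. The adjoint $T^\dagger$ for the pairing $\int f\bar g\,d\omega$ is bounded on $L^{p'}(w')$, with comparable norm. Since $Sk=k$ and $S$ is self-adjoint for this pairing,
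$$Tk=bk-S(bk),\qquad -T^\dagger k=\bar bk-S(\bar bk).$$
Apply Lemma 3 with $F=S(bk)$, $G=S(\bar bk)$ and $s$ close to $1$. By (IV) for $w$ and $w'$,
$$\operatorname{osc}(b,c_0B)\lesssim\frac{\|Tk_B\|_{L^p(w)}}{w(B)^{1/p}}+\frac{\|T^\dagger k_B\|_{L^{p'}(w')}}{w'(B)^{1/p'}}.\tag{10}$$

By (9), the right side is $O(\|T\|)$. This handles small balls. The boundary of a bounded pseudoconvex domain in $\mathbb C^n$, $n\ge2$, is connected, by Hartogs' theorem. Comparing means on overlapping members of a fixed finite cover by small balls gives $\operatorname{osc}(b,X)\lesssim\|T\|$. This handles the remaining balls, so $\|b\|_*\lesssim\|T\|$.

If $T$ is compact, so is $T^\dagger$. By (9), the right side of (10) then tends to $0$ along every sequence of balls with $r\to0$. Hence $b\in\mathrm{VMO}$. Theorem A is proved. ∎

## 6. Proof of Theorem B

The space $H^2(w)$ is the closed subspace of $L^2(w)$ generated by the holomorphic functions whose admissible maximal function lies in $L^2(w)$. By (IV) and the classical maximal characterization of $H^q$ [St], we have $H^q\subset H^2(w)\subset H^s$ for large $q$ and for $s$ near $1$.

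By (I) and (III), $S$ is the identity on $H^s$ and maps $L^\infty$ into $H^q$. By Proposition 2, it is therefore a bounded projection of $L^2(w)$ onto $H^2(w)$. For bounded $b$, identity (4) gives
$$[b,P_w]=(I-P_w)[b,S]P_w-P_w[\bar b,S]^\dagger(I-P_w),$$
where the adjoint is now taken in $L^2(w)$.

Theorem A yields $\|[b,P_w]\|\lesssim\|b\|_*$, and compactness when $b$ is Lipschitz. Truncation and Fatou's lemma extend the bound to BMO. Density then gives compactness for $b\in\mathrm{VMO}$.

For the converses, let $T$ extend $[b,P_w]$. Apply Lemma 3 with $F=P_w(bk)$ and $G=P_w(\bar bk)$, which lie in $H^s$. This gives
$$\operatorname{osc}(b,c_0B)\lesssim w(B)^{-1/2}\big(\|Tk_B\|_{L^2(w)}+\|T^\dagger k_B\|_{L^2(w)}\big).$$
Conclude as after (10). ∎

## 7. The dependence on the weight

### Proof of Theorem C

Here $X$ is the unit sphere of $\mathbb C^2$. We write $S_\Lambda=S_{\Lambda\sigma}$, which makes sense for every measurable $\Lambda\approx1$. We first construct a small discontinuous perturbation of the density that destroys weighted boundedness, in the spirit of Meyers' example for elliptic equations [M]. Baire's theorem then supplies a continuous density.

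**Step 1: an explicit projection.** Write $z=z_1$ and $e=(1,0)$. For small $a\in(0,1/2)$, put
$$u=1-z,\qquad \tau=-z\,\bar u/u,\qquad \delta=\frac{a(2-a)}{(1-a)^2}<\frac12 .$$
Then $|\tau|\le1$ on the unit disc $\mathbb D$, and $\tau=1$ on $\partial\mathbb D\setminus\{1\}$. Define
$$U=u^{1-a}\Big(\frac1{1-a}-\frac{\delta}{2a}\,\tau+\frac{\delta}{2(2-a)}\,\bar\tau\Big).$$
This function is continuous on $\overline{\mathbb D}$. By the choice of $\delta$, it vanishes on $\partial\mathbb D$. Direct differentiation gives
$$\partial_z(u^{1-a}\tau)=(a\tau-\bar u)u^{-a},\qquad\partial_z(u^{1-a}\bar\tau)=-(2-a)\bar\tau u^{-a},$$
and hence
$$-\partial_zU=(1+\delta\operatorname{Re}\tau)\,u^{-a}-\frac{\delta}{2a}\,\bar u\,u^{-a}.\tag{11}$$
The last term is bounded.

Let $h$ be a holomorphic polynomial on $\mathbb C^2$. Integrating first in $\arg z_2$ and then using Stokes' theorem, we get
$$\int_X(\partial_zU)\,\bar h\,d\sigma=c\int_{\mathbb D}\partial_z\big(U\,\overline{h(z,0)}\big)\,dA=0 .$$
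The singularity at $z=1$ is harmless, since $|\nabla U|=O(|u|^{-a})$. Thus $\partial_zU$ is orthogonal to $H^2$ in $L^2(\sigma)$.

Let $\Lambda_0$ be any smooth positive function on $X$. Set
$$\Lambda_a=\Lambda_0\,(1+\delta\operatorname{Re}\tau),\qquad b_a=u^{-a}+\Lambda_0(e)\,\frac{\partial_zU}{\Lambda_a}.$$
By (11),
$$b_a=\big(1-\Lambda_0(e)/\Lambda_0\big)u^{-a}+O(1).$$
This is bounded, because $|x-e|^2\le2|u|$ on $X$ and $a<1/2$.

Now $u^{-a}\in H^2$, and $b_a-u^{-a}$ is orthogonal to $H^2$ in $L^2(\Lambda_a\sigma)$. Therefore $S_{\Lambda_a}b_a=u^{-a}$.

The weight $w_a=|u|^{a-2}\approx d(\cdot,e)^{2a-4}$ belongs to $A_1\subset A_p$, since $X$ has homogeneous dimension $4$. The function $|u|^{-ap+a-2}$ is not integrable. Thus
$$\|b_a-S_{\Lambda_a}b_a\|_{L^p(w_a)}=\infty.\tag{12}$$

**Step 2: stability.** For $m\in\mathbb N$, consider the following property of a density $\Lambda$:
$$\|b-S_\Lambda b\|_{L^p(w)}\le m\,\Phi([w]_{A_p})\,\|b\|_\infty\,\|1\|_{L^p(w)}\quad\text{for all }b\in L^\infty,\ w\in A_p.\tag{13}$$
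We show that it passes to the limit when $\Lambda_j\to\Lambda$ almost everywhere, with uniform positive upper and lower bounds.

Put $h_j=S_{\Lambda_j}b-S_\Lambda b\in H^2$. The two orthogonality relations give
$$\int|h_j|^2\Lambda_j\,d\sigma=\int(b-S_\Lambda b)\,\bar h_j\,(\Lambda_j-\Lambda)\,d\sigma .$$
By Cauchy–Schwarz and dominated convergence, $h_j\to0$ in $L^2$. Fatou's lemma along a subsequence gives (13) for $\Lambda$.

**Step 3: category.** The positive continuous functions form an open subset of $C(X,\mathbb R)$, and so form a Baire space. By Step 2, the set $E_m$ of those satisfying (13) is closed in this space.

Suppose that $E_m$ has an interior point. Then it has a smooth interior point $\Lambda_0$. Since $\delta\to0$ as $a\to0$, we can fix $a$ so small that all the continuous functions
$$\Lambda_0\big(1+\delta\min(1,j|u|)\operatorname{Re}\tau\big),\qquad j=1,2,\dots,$$
belong to $E_m$. They converge almost everywhere to $\Lambda_a$. By Step 2, $\Lambda_a$ satisfies (13), contradicting (12).

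So every $E_m$ is nowhere dense, and some positive continuous $\Lambda$ belongs to none of them. Since $[b,S_\Lambda]1=b-S_\Lambda b$, this proves Theorem C. ∎

### The gap in the proof of (1)

In [D1, §4.2], the parameter $\epsilon$, and with it a truncation radius, is chosen in terms of the weight. In the estimate of the term $\tilde B_\epsilon$, the $L^1\to L^\infty$ norm of the remainder $(\mathcal R^s_\epsilon)^\dagger-\mathcal R^s_\epsilon$ is then absorbed into a constant said to be independent of the weight. That norm depends on the truncation radius.

### When (1) does hold

By (8), inequality (1) holds whenever $N(\tau)\lesssim\tau^{3\kappa}$. It is therefore true for every pair $(D,\omega)$ for which the cubic estimate of [D2] is true.

Here is a sufficient condition. Suppose that $\mathcal A=\mathcal C-\mathcal C^\dagger$ is an integral operator with kernel $O(d^{\alpha-2n})$ for some $\alpha\in(0,1]$. For example, on the ball with Hölder $\Lambda$ we may take $\mathcal C=S_\sigma$, and then $\mathcal A=\Lambda^{-1}[\Lambda,S_\sigma]$ has such a kernel.

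Iterating the identities $S=\mathcal C^\dagger+\mathcal AS$ and $S=\mathcal C-S\mathcal A$ gives
$$S=\sum_{j=0}^{J-1}\mathcal A^j\mathcal C^\dagger+\sum_{j=0}^{J-1}\mathcal A^J\mathcal C(-\mathcal A)^j+\mathcal A^JS(-\mathcal A)^J .$$
Each power of $\mathcal A$ is dominated by a multiple of $M_1$. For large $J$, the kernel of $\mathcal A^J$ is bounded, so the last term is dominated by a multiple of $M_1$ too. The sharp weighted bounds for maximal and Calderón–Zygmund operators [HPR, AV] show that $M_1$, $\mathcal C$ and $\mathcal C^\dagger$ have norms $O([w]_{A_p}^\kappa)$ on $L^p(w)$. Each term has at most three such factors. Hence $N(\tau)\lesssim\tau^{3\kappa}$, and (1) follows.
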